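\documentclass{amsart}
\usepackage{amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lgen}{Lgen}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\begin{document}

\title{Locally generic mappings into arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57R45; 57R42; 58K30; 55R80}
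\keywords{locally generic mapping, cross-cap, regular homotopy, h-principle, homological stability}

\begin{abstract}
Let $M$ be a closed connected $n$-manifold, $n\ge 2$, and let $N$ be any
$(2n-1)$-manifold. We prove that two singular mappings $M\to N$ having only
cross-cap singularities are regularly homotopic exactly when they are
homotopic and have equally many cross-caps. This was known for $N=\R^{2n-1}$
and $n\neq 3$; for $n=3$ a further integer invariant had been expected. We
also determine how the cross-caps can move during a regular homotopy. Finally
we show that, in a range of degrees growing linearly with $k$, the space of
mappings with $k$ cross-caps has the homology of a space of sections of the
$2$-jet bundle.
\end{abstract}
\maketitle

\section{Introduction}

This paper starts from two results of A.~Juh\'asz on locally generic mappings
$M^n\to\R^{2n-1}$, that is, mappings whose only singularities are cross-caps.
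In \cite{J1} he showed for $n=2$ that the number of cross-caps, if positive,
is a complete invariant of regular homotopy, and he asked about higher
dimensions. In \cite{J2} he proved the same for $n>3$. That proof removes two
obstructions, the first by pushing cells through a cross-cap and the second by
a Whitney trick on double curves, combined with a theorem of Ekholm. The
second step is not available for $n=3$, and the introduction of \cite{J2}
anticipates an additional $\Z$-valued invariant in this dimension.

We give the classification for every $n\ge2$ and every target manifold
$N^{2n-1}$. The only invariants are the homotopy class and the number of
cross-caps, so the anticipated invariant does not exist. In fact \emph{every}
homotopy between two mappings with the same positive number of cross-caps can
be uniformly approximated by regular homotopies (Theorem \ref{thm:main}). A
single homological condition decides which motions of the cross-caps are
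possible (Theorem \ref{thm:track}). For the first obstruction we use
Juh\'asz's idea of moving a cross-cap, and we represent obstructions by
singular sets in the manner of Koschorke \cite{K}. The new ingredient is Lemma
\ref{lem:key}: the second obstruction is absorbed by turning a single
cross-cap in place.

In the last section we pass from path-components to higher homology. The
$2$-jets that a locally generic mapping has to avoid form a set of codimension
$n+1$, whereas Vassiliev's homological h-principle \cite{V} requires
codimension at least $n+2$. We prove that its conclusion nevertheless holds
for mappings with $k$ cross-caps in degrees up to $k/3-1$, or up to $k/6-1$
when cross-caps have signs (Theorem \ref{thm:hom}). The closest earlier result
we know is the homological stability theorem of Palmer and Tillmann \cite{PT}
for spaces of sections with point singularities. It concerns manifolds with
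non-empty boundary and singularities of a single charge, and does not cover
our spaces. Our proof adapts methods from the theory of configuration spaces
due to McDuff \cite{McD}, McDuff and Segal \cite{MS}, Randal-Williams
\cite{RW} and Palmer \cite{P}.

\section{The main result}

Throughout, $n\ge2$, $M$ is a closed connected $n$-manifold, $N$ is a
$(2n-1)$-manifold without boundary, and $I=[0,1]$. No orientability is
assumed.

\begin{defn}
A smooth mapping $f\colon M\to N$ is \emph{locally generic} if near each point
of its singular set $S(f)$ it has the cross-cap form
$(x_1^2,x_2,\dots,x_n,x_1x_2,\dots,x_1x_n)$ in suitable coordinates. Those
with $|S(f)|=k$ form the space $\Lgen_k(M,N)$, with the $C^\infty$ topology. A
\emph{regular homotopy} is a smooth homotopy through locally generic mappings.
\end{defn}

A \emph{braid} is a finite set of smooth paths $\beta_j\colon I\to M$ that are
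pairwise distinct at each time. During a regular homotopy $H$ from $f$ to $g$
the singular points describe a braid, the \emph{track} of $H$. It defines a
bijection $i_H\colon S(f)\to S(g)$. We take braids and smooth homotopies to be
stationary near the ends of $I$.

To discuss signs it is convenient to allow more general objects than
differentials. Let $X$ be a compact connected $n$-manifold, possibly with
boundary, and $F$ a vector bundle of rank $2n-1$ over $X$.

\begin{defn}
Let $\sigma\colon TX\to F$ be a smooth homomorphism and $S(\sigma)$ the set of
points where it is not injective. We call $\sigma$ \emph{nondegenerate} if at
every $x\in S(\sigma)$ the kernel $K$ of $A=\sigma_x$ is a line and the
derivative of $\sigma$ induces an isomorphism
$L\colon T_xX\to\Hom(K,\coker A)$. The pair $(A,L)$ is the \emph{label} of
$\sigma$ at $x$.
\end{defn}

By Whitney's criterion, $f$ is locally generic if and only if
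$df\colon TM\to f^*TN$ is nondegenerate (see \cite{W} or
\cite[Chapter VII, \S4]{GG}).

Let $V$ be the space of injective $(2n-1)\times n$ matrices, written as lists
of columns. It is $(n-2)$-connected, and $\pi_{n-1}(V)$ is $\Z$ for $n$ odd
and $\Z_2$ for $n$ even \cite[\S25]{St}. A generator is
\[\iota(v)=(v,e_{n+1},\dots,e_{2n-1}),\qquad v\in S^{n-1}\subset\R^n.\]
Base points do not matter, as $V$ is simply connected or homotopy equivalent
to $SO(3)$. Let $\cA$ be the local system $\pi_{n-1}(\Mono(T_xX,F_x))$
tensored with the orientation system of $X$. For $n$ even $\cA=\Z_2$. For $n$
odd, changing the sign of the first row or of the first column takes $[\iota]$
to $-[\iota]$, so $\cA$ is the orientation system of $F$.

The restriction of a nondegenerate $\sigma$ to a small sphere about an
interior singular point $x$ defines the \emph{index}
$\eps_\sigma(x)\in\cA_x$. We shall see in Section 3 that it is a generator. We
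speak of the \emph{signed case} if $n$ is odd and $F$ is orientable. An
orientation of $F$ then turns indices into signs. For a mapping $f$ we always
take $F=f^*TN$.

\begin{thm}\label{thm:main}
Let $f,g\colon M\to N$ be locally generic with $|S(f)|=|S(g)|>0$. Then every
homotopy $h$ from $f$ to $g$ can be uniformly approximated by regular
homotopies $H$ from $f$ to $g$.

In the unsigned case the bijection $i_H$ can be prescribed arbitrarily. In the
signed case the bijections that can be prescribed are exactly those preserving
the signs defined by an orientation of $h^*TN$.
\end{thm}

\begin{cor}\label{cor:list}
The assignment $f\mapsto([f],|S(f)|)$ is a bijection from the set of regular
homotopy classes of singular locally generic mappings $M\to N$ onto
$[M,N]\times\{2,4,6,\dots\}$. In the signed case half of the cross-caps are
positive.
\end{cor}

For example, a closed connected $3$-manifold has exactly one class of mappings
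into $\R^5$ with $2j$ cross-caps for each $j>0$. The immersions $S^3\to\R^5$
fall into infinitely many classes, and all of these become equal once a pair
of cross-caps is added. In particular the hypothesis $|S(f)|>0$ cannot be
dropped.

We can prescribe the whole track as well. Let $\sigma_0,\sigma_1\colon TX\to F$
be nondegenerate, and suppose that they are equal and injective over
$\partial X$. Join them, relative to $\partial X$, by a generic homotopy
$\tau$ of homomorphisms. Matrices of corank one have codimension $n$, and
those of higher corank have codimension at least $2n+2$. So the singular set
of $\tau$ is a compact curve in $X\times I$. The restrictions of $\tau$ to its
normal spheres make it a $1$-chain with coefficients in $\cA$. Denote its
projection to $X$, taken modulo boundaries, by $c(\sigma_0,\sigma_1)$. Generic
two-parameter families show that this does not depend on $\tau$. We have
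$c(\sigma_0,\sigma_2)=c(\sigma_0,\sigma_1)+c(\sigma_1,\sigma_2)$ and
\begin{equation}\label{eq:bd}
\partial c(\sigma_0,\sigma_1)=\sum_{x\in S(\sigma_1)}\eps_{\sigma_1}(x)\,x-
\sum_{x\in S(\sigma_0)}\eps_{\sigma_0}(x)\,x .
\end{equation}
For a braid $\beta$ starting at $S(\sigma_0)$ put
$[\beta]=\sum_j\eps_{\sigma_0}(\beta_j(0))\,\beta_j$, again modulo boundaries.

Given a smooth homotopy $h$ from $f$ to $g$, identify each $h_t^*TN$ with
$f^*TN$ by parallel transport and put $c(h)=c(df,dg)$. This depends only on
the homotopy class of $h$ relative to its ends.

\begin{thm}\label{thm:track}
Let $f,g,h$ be as in Theorem \ref{thm:main} and let $\beta$ be a braid from
$S(f)$ to $S(g)$. Then $h$ is homotopic relative to its ends to a regular
homotopy with track $\beta$ if and only if $[\beta]=c(h)$. In that case the
regular homotopy can be chosen arbitrarily $C^0$-close to $h$.
\end{thm}

\section{Proof of the main result}

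We first reduce the problem to one about homomorphisms.

\begin{lem}\label{lem:int}
Let $\sigma_z,\tau_z$ be compact families of nondegenerate homomorphisms near
$x$. Suppose that for each $z$ both are singular at $x$ with the same label.
Then $x$ has a neighborhood $U$ such that, for all $z$ and all smooth
$\rho\colon U\to I$, the homomorphism $(1-\rho)\sigma_z+\rho\tau_z$ has that
label at $x$ and is injective on $U\setminus\{x\}$.
\end{lem}

\begin{proof}
Since $\sigma_z=\tau_z$ at $x$, the derivative of $\rho$ does not contribute
to the label. Nondegenerate singular points are isolated, uniformly in compact
families, so one $U$ works for all $z$ and all constant $\rho$. Injectivity is
a pointwise condition, so this $U$ works for every $\rho$.
\end{proof}

We shall also use the following formula. Let $B$ be a bilinear map on a vector
space and $p$ an endomorphism of that space. Then
\begin{equation}\label{eq:sym}
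B'(u,v)=B(u,pv)+B(v,pu)-\tfrac12\bigl(B(pu,pv)+B(pv,pu)\bigr)
\end{equation}
is symmetric. If $p$ is a projection onto a line $K$, then $B'(u,v)=B(u,v)$
for all $u$ and all $v\in K$.

Let $\Form_k(M,N)$ be the space of pairs $(f,\sigma)$, where $f\colon M\to N$
is smooth and $\sigma\colon TM\to f^*TN$ is nondegenerate with $k$ singular
points. A pair is \emph{holonomic} where $\sigma=df$.

\begin{lem}\label{lem:h}
A smooth family $(f_z,\sigma_z)\in\Form_k(M,N)$, $z\in D^r$, that is holonomic
for $z$ near $\partial D^r$ can be deformed, relative to $\partial D^r$, into
a holonomic family. This can be done without moving the singular points and
with an arbitrarily $C^0$-small change of $f_z$. In particular
$\Lgen_k(M,N)\to\Form_k(M,N)$ is a weak homotopy equivalence.
\end{lem}

\begin{proof}
After composing with a family of diffeomorphisms of $M$ we may assume that
$S=S(\sigma_z)$ is independent of $z$. Near $x\in S$ use a chart centered at
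$x$ and the exponential chart of $N$ at $f_z(x)$, so that $\sigma_z$ becomes a
matrix-valued function. Put $B_z(u,v)=\partial_u\sigma_z(0)v$, and define
$B_z'$ by \eqref{eq:sym} with $p$ the orthogonal projection onto
$\ker\sigma_z(0)$. The differential of
\[q_z(v)=\sigma_z(0)v+\tfrac12B_z'(v,v)\]
has the same label as $\sigma_z$. Choose $\chi\colon D^r\to I$ equal to $1$
near $\partial D^r$ and supported where the family is holonomic. The
differential of $g_z=\chi(z)f_z+(1-\chi(z))q_z$ also has this label.

Let $\rho$ be a cutoff function with small support, equal to $1$ near $x$. By
Lemma \ref{lem:int} the pairs
\[\bigl((1-t\rho)f_z+t\rho g_z,\ (1-t\rho)\sigma_z+t\rho\,dg_z\bigr),\qquad t\in I,\]
lie in $\Form_k(M,N)$ and have singular set $S$. They do not depend on $t$ for
$z$ near $\partial D^r$. So we may assume that the family is holonomic near
$S$.

Now apply the Smale--Hirsch theorem to $M\setminus S$, in its relative,
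parametric and $C^0$-dense form \cite{H,EM}. It says that in positive
codimension a family of monomorphisms, holonomic for $z$ near $\partial D^r$
and near a closed subpolyhedron of the source, can be made holonomic relative
to both, with an arbitrarily small $C^0$ change of the underlying mappings. We
take for the subpolyhedron a union of small punctured discs about $S$.
\end{proof}

Next we study a single singular point. Let $\Lambda$ be the space of pairs
$\lambda=(A,L)$, where $A$ is a $(2n-1)\times n$ matrix whose kernel $K$ is a
line, and $L\colon\R^n\to\Hom(K,(\im A)^\perp)$ is an isomorphism. The
\emph{linear model} of $\lambda$ is
\[\sigma_\lambda(v)=A+L(v)\circ\mathrm{pr}_K,\qquad v\in\R^n,\]
where $\mathrm{pr}_K$ is the orthogonal projection. It has label $\lambda$ at
$0$ and is injective elsewhere. Its restriction to the unit sphere is the
\emph{link} $\ell(\lambda)\in\cM=\Map(S^{n-1},V)$.

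The space $\Lambda$ is a fiber bundle over the connected manifold of matrices
of rank $n-1$. The fiber over $(0,e_{n+1},\dots,e_{2n-1})$ consists of the
labels $\lambda_a$, $a\in GL_n(\R)$, with
\[\sigma_{\lambda_a}(v)=(av,e_{n+1},\dots,e_{2n-1}).\]
Hence every link is homotopic to $\pm\iota$. By Lemma \ref{lem:int}, every
index is therefore a generator.

\begin{lem}\label{lem:key}
Every path in $\cM$ from $\ell(\lambda)$ to $\ell(\lambda')$ is homotopic,
relative to its ends, to the image under $\ell$ of a path from $\lambda$ to
$\lambda'$ in $\Lambda$.
\end{lem}

\begin{proof}
We have to show that $\ell$ is injective on $\pi_0$ and surjective on $\pi_1$
at every base point.

Let $R_t$ be the rotation of $\R^n$ by the angle $t$ in the
$(e_1,e_2)$-plane. The functions $v\mapsto\sigma_{\lambda_1}(v)R_t$,
$0\le t\le\pi$, form a path of linear models along which the kernel makes a
half-turn. It ends at $(-v,-e_{n+1},e_{n+2},\dots,e_{2n-1})$. Continue by
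rotating $\R^{2n-1}$ through $\pi$ in the $(e_1,e_{n+1})$-plane. We obtain a
path in $\Lambda$ from $\lambda_1$ to $\lambda_a$, where
$a=\operatorname{diag}(1,-1,\dots,-1)$.

If $n$ is even, then $\det a<0$, so $\Lambda$ is connected. If $n$ is odd, the
two components of the fiber have non-homotopic links. In both cases $\ell$ is
injective on $\pi_0$. For $n$ odd we have $\det a>0$, and we close up the path
inside the fiber to a loop $\omega$.

A reflection of the variable $v$ interchanges the two components of the fiber,
so it suffices to treat $\pi_1$ at $\lambda_1$. Let $V'$ be the space of
injective $(2n-1)\times(n-1)$ matrices. It is $(n-1)$-connected, and
$\pi_n(V')=H_n(V')$ is $\Z$ for $n$ even and $\Z_2$ for $n$ odd. A generator
is $w\mapsto(w,e_{n+2},\dots,e_{2n-1})$, $w\in S^n\subset\R^{n+1}$. Deleting
the first column is a fibration $V\to V'$, and $\iota$ is a homotopy
equivalence onto a fiber. Applying $\Map(S^{n-1},-)$ gives an exact sequence
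\begin{equation}\label{eq:ex}
\pi_1\bigl(\Map(S^{n-1},S^{n-1}),\mathrm{id}\bigr)\longrightarrow
\pi_1(\cM,\iota)\overset{\delta}{\longrightarrow}H_n(V').
\end{equation}
Here $\delta$ sends a loop, viewed as a mapping $S^1\times S^{n-1}\to V$, to
the image of the fundamental class in $V'$.

The first group is generated by loops in $SO(n)$. This is clear for $n=2$. For
$n\ge3$ the group is a quotient of $\pi_n(S^{n-1})$ by the evaluation
fibration, and $J\colon\pi_1(SO(n-1))\to\pi_n(S^{n-1})$ is onto. A loop $a_t$
in $SO(n)$ gives the loop $\ell(\lambda_{a_t})$ in $\cM$. Thus
$\ker\delta\subset\im\ell_*$.

For $n$ even consider the Gysin sequence
\[H_n(V)\to H_n(V')=\Z\to H_0(V')=\Z\to H_{n-1}(V)=\Z_2 .\]
The middle arrow is non-zero, hence injective. So the first arrow vanishes and
$\delta=0$.

For $n$ odd it remains to show that $\delta(\ell\circ\omega)\ne0$. The linear
models extend $\ell\circ\omega$ to a matrix-valued function on
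$S^1\times D^n$. Along the second and third parts of $\omega$ its last $n-1$
columns are independent. Along the first part they are
\[(\cos t\;e_{n+1}-\sin t\;v,\ e_{n+2},\dots,e_{2n-1}),\]
and these are dependent only at $(t,v)=(\pi/2,0)$. At that point
$(t,v)\mapsto\cos t\;e_{n+1}-\sin t\;v$ is a local diffeomorphism to
$\R^{n+1}$. Hence $\delta(\ell\circ\omega)$, which is represented by a small
sphere about this point, is the generator of $H_n(V')$.
\end{proof}

\begin{rem}
For $n=3$ the second obstruction takes values in $\pi_3(V)\cong\Z$. Next to a
cross-cap, however, only its image in $\pi_1(\cM,\iota)$ matters, and by
\eqref{eq:ex} this group has at most four elements. This is why no integer
invariant survives. The lemma shows that the finite remainder does not survive
either.
\end{rem}

We return to a compact connected $X$ with a bundle $F$. A \emph{boundary
condition} $b$ is the infinite jet along $\partial X$ of a monomorphism
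$TX\to F$. Let $\cT_k(X,b)$ be the space of nondegenerate homomorphisms with
boundary condition $b$ and $k$ singular points, and put
$\cT(X,b)=\coprod_k\cT_k(X,b)$. Since injectivity is an open condition, we may
construct homomorphisms and homotopies continuously away from the singular
points and smooth them afterwards.

The group $H_0(X;\cA)$ is $\Z$ in the signed case and $\Z_2$ otherwise. Let
$o(X,b)\in H_0(X;\cA)$ be Poincar\'e dual to the obstruction to extending $b$
to a monomorphism over $X$. As $V$ is $(n-2)$-connected, this class in
$H^n(X,\partial X;\pi_{n-1}(V))$, with twisted coefficients, is the only
obstruction.

\begin{lem}\label{lem:ex}
A finite set of interior points $x$ with generators $\eps_x\in\cA_x$ is the
set of singular points and indices of an element of $\cT(X,b)$ if and only if
$\sum\eps_x\,x$ represents $o(X,b)$.
\end{lem}

\begin{proof}
Suppose a homomorphism with these indices is given on small discs about the
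points; linear models provide one. Removing the discs does not change
$H_0(X;\cA)$, and the only obstruction to an injective extension over the rest
of $X$ is $o(X,b)-\sum\eps_x\,x$.
\end{proof}

\begin{prop}\label{prop:track}
Let $\sigma_0,\sigma_1\in\cT_k(X,b)$ with $k>0$. A braid $\beta$ from
$S(\sigma_0)$ to $S(\sigma_1)$ in the interior of $X$ is the track of a path
from $\sigma_0$ to $\sigma_1$ in $\cT_k(X,b)$ if and only if
$[\beta]=c(\sigma_0,\sigma_1)$.
\end{prop}

\begin{proof}
A smooth path in $\cT_k(X,b)$ can serve as the homotopy $\tau$ in the
definition of $c$. This proves necessity.

Conversely, extend $\beta$ to a diffeotopy $\varphi_t$ supported in the
interior of $X$, and cover it by automorphisms $\Phi_t$ of $F$ using parallel
transport. The path $\Phi_t\circ\sigma_0\circ(d\varphi_t)^{-1}$ has track
$\beta$. By the additivity of $c$, this reduces the problem to the case where
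$S(\sigma_0)=S(\sigma_1)=S$, the braid is constant, and
$c(\sigma_0,\sigma_1)=0$. By Lemma \ref{lem:int} we may also assume that both
homomorphisms are linear models on small disjoint discs $D_x$, $x\in S$, in
fixed coordinates and trivializations. Put $D=\bigcup D_x$ and
$Y=X\setminus\operatorname{int}D$.

Since $Y$ is connected and $k>0$, the pair $(Y,\partial X)$ has the homotopy
type of a relative CW complex of dimension at most $n-1$. So the only
obstruction to a homotopy of monomorphisms from $\sigma_0|Y$ to $\sigma_1|Y$,
relative to $\partial X$, is their primary difference. It lies in
\[H^{n-1}(Y,\partial X;\pi_{n-1}(V))\cong H_1(Y,\partial D;\cA)\cong H_1(X,D;\cA).\]
Viewed as an obstruction cocycle on $Y\times I$, it assigns to an $n$-cell in
general position its intersection number with the singular curve of $\tau$.
Hence it corresponds, up to sign, to the image of $c(\sigma_0,\sigma_1)$, and
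it vanishes.

Choose such a homotopy over $Y$. On each $\partial D_x$ it is a path in $\cM$
between two links. By Lemma \ref{lem:key} and the homotopy extension property
we may assume that it is the image of a path joining the two labels. Extend it
over $D_x$ by the corresponding linear models.
\end{proof}

Let $\widehat X$ be the covering space of $X$ consisting of the pairs
$(x,\eps)$ with $\eps$ a generator of $\cA_x$. It has two components in the
signed case and is connected otherwise. A singular point together with its
index is a point of $\widehat X$.

\begin{prop}\label{prop:conn}
Any $\sigma_0,\sigma_1\in\cT_k(X,b)$, $k>0$, can be joined by a path in
$\cT_k(X,b)$. The path can be chosen to induce any given bijection
$S(\sigma_0)\to S(\sigma_1)$, provided that in the signed case the bijection
preserves signs.
\end{prop}

\begin{proof}
In the signed case sign-preserving bijections exist by Lemma \ref{lem:ex}.
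Join corresponding singular points by paths in $\widehat X$, and let $\beta$
be the set of their projections. By \eqref{eq:bd},
$c(\sigma_0,\sigma_1)-[\beta]$ is a class in $H_1(X;\cA)$.

The integral first homology of each component of $\widehat X$ maps onto
$H_1(X;\cA)$. This is clear if $\cA$ is constant. Otherwise it follows from
the exact sequence of the double covering,
\[H_1(\widehat X;\Z)\to H_1(X;\cA)\to H_0(X;\Z)\overset{2}{\to}H_0(\widehat X;\Z).\]
So after inserting a suitable loop of $\widehat X$ into one of the paths we
have $[\beta]=c(\sigma_0,\sigma_1)$. As $n\ge2$, a small perturbation makes
$\beta$ a braid in the interior of $X$, and Proposition \ref{prop:track}
applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:track}]
We may assume that $h$ is smooth. Identify the bundles $h_t^*TN$ with
$F=f^*TN$. Propositions \ref{prop:conn} and \ref{prop:track} give a path
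$\sigma_t$ from $df$ to $dg$ in $\cT_k(M)$ with the required bijection or
track. Lemma \ref{lem:h} turns $(h_t,\sigma_t)$ into a regular homotopy with
the same track, as close to $h$ as we wish.

For the converse statements, note that a homotopy from $f$ to $g$ that is
close enough to $h$ is homotopic to $h$ relative to its ends. If $H$ is a
regular homotopy in this homotopy class, with track $\beta$, then
$c(h)=c(H)=[\beta]$. In the signed case the signs are constant along $\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
Injectivity is contained in Theorem \ref{thm:main}. Every homotopy class
contains a stable mapping. Its cross-caps are the ends of its double curves,
so their number is even. Hence $o(M)=0$ in the unsigned case. In the signed
case replacing $\sigma$ by $-\sigma$ reverses all signs, because $F$ has odd
rank. So $o(M)=-o(M)$, and again $o(M)=0$. By Lemmas \ref{lem:ex} and
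\ref{lem:h}, the numbers of cross-caps occurring in the class are exactly the
even ones, and in the signed case the signs add up to zero.
\end{proof}

\section{Homology of the space of locally generic mappings}

Fix Riemannian metrics on $M$ and $N$. A $2$-jet at $(x,y)\in M\times N$ is
then a pair $(A,B)$, where $A\colon T_xM\to T_yN$ is linear and $B$ is a
symmetric bilinear map. Without the symmetry, such pairs are the $1$-jets of
homomorphisms, with $B(u,v)=(\nabla_u\sigma)v$. Let $\widehat\Omega\to M$ be
the bundle of all $(x,y,A,B)$ such that either $A$ is injective, or
$K=\ker A$ is a line and $B$ induces an isomorphism
$T_xM\to\Hom(K,\coker A)$. Let $\Omega\subset\widehat\Omega$ be the part where
$B$ is symmetric. A mapping $f$ is locally generic exactly when $j^2f$ is a
section of $\Omega$.

The jets with $A$ non-injective form a closed submanifold of
$\widehat\Omega$. Its normal bundle $\Hom(K,\coker A)$ is identified by $B$
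with the pull-back of $TM$. So every continuous section has an integer
intersection number with it, even if $M$ is non-orientable. We call this the
\emph{degree} of the section. Each singular point of a nondegenerate $\sigma$
contributes $+1$ to the degree of $j^1\sigma$.

For $\alpha\in[M,N]$ let $\Lgen_k^\alpha$ be the part of $\Lgen_k(M,N)$ in the
class $\alpha$. Let $\Gamma_k^\alpha$ be the space of continuous sections of
$\Omega$ of degree $k$ whose underlying mapping lies in $\alpha$. For a map
$\phi$ we write $H_i(\phi)$ for its relative integral homology.

\begin{thm}\label{thm:hom}
Let $k>0$ be even. Put $m=k/2$ if $n$ is odd and $\alpha^*TN$ is orientable,
and $m=k$ otherwise. Then
\[j^2\colon\Lgen_k^\alpha\longrightarrow\Gamma_k^\alpha\]
satisfies $H_i(j^2)=0$ for $3i\le m$. Thus it induces an isomorphism on $H_i$
for $i\le m/3-1$ and an epimorphism for $i\le m/3$.
\end{thm}

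We first prove that the homology of $\cT_k(X,b)$ stabilizes, then identify the
limit, and finally pass to closed manifolds. Corners are smoothed without
comment, and evident boundary conditions are omitted. We use three standard
facts.

\begin{itemize}
\item[(A)] Let $X=Y\cup Z$ be split along a hypersurface. On the space of
nondegenerate $\sigma$ that are injective along $Y\cap Z$, restriction to $Z$
is a Serre fibration with fibers of the form $\cT(Y,b')$. Indeed, a
deformation of monomorphisms near $Y\cap Z$ is induced by a family of
automorphisms of $F$, which can be extended over $Y$. Likewise, recording the
positions of singular points gives a fiber bundle, since they can be moved by
diffeotopies.

\item[(B)] Extension by a fixed monomorphism over an external collar is a weak
equivalence of the spaces $\cT_k$. The nondegenerate homomorphisms over a
collar, with a boundary condition at one end and no condition at the other,
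form a weakly contractible space. Both statements follow by rescaling collars,
since on a thin enough collar one can interpolate linearly between
monomorphisms with the same boundary condition.

\item[(C)] Let $\phi$ be a map of Serre fibrations covering a weak
equivalence. If the maps of fibers have $H_q=0$ for all $q<i$, then so does
$\phi$, and $H_i(\phi)$ is generated by the images of the groups $H_i$ of the
maps of fibers. This follows from the relative Serre spectral sequence.
\end{itemize}

Attach an $n$-ball $\Delta$ to $X$ along an $(n-1)$-disc in $\partial X$, and
extend $F$ over it. Fix a nondegenerate homomorphism over $\Delta$, compatible
with $b$, with a single singular point $y$, which lies in the interior. Gluing
it on defines a \emph{stabilization map}
\[s\colon\cT_k(X,b)\longrightarrow\cT_{k+1}(X\cup\Delta,b').\]
In the signed case call a singular point \emph{eligible} if it has the sign of
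$y$. In the unsigned case all singular points are eligible. By Lemma
\ref{lem:ex} all elements of the target of $s$ have the same number of
eligible points. We write this number as $m+1$ and call $m$ the \emph{size} of
$s$. If the target is empty, then so is the source, and all statements below
about $s$ are trivial.

\begin{prop}\label{prop:stab}
If $s$ has size $m$, then $H_i(s)=0$ for $3i\le m$.
\end{prop}

\begin{proof}
We use induction on $i$, for all stabilization maps at once. For $i=0$ the
source is non-empty by Lemma \ref{lem:ex} and the target is connected by
Proposition \ref{prop:conn}. Let $i\ge1$. In Steps 1--3 we assume only that
$m\ge3i-1$. This gives
\begin{equation}\label{eq:num}
i\le m,\qquad 3(i-l)\le m-l-1\quad\text{for all }l\ge1.
\end{equation}

\emph{Step 1: cutting.} Let $Z\subset X\setminus\Delta$ be a finite set of
interior points, or an arc from an interior point to the boundary. For a
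finite $\xi\subset Z$ let $s_{Z,\xi}$ be the map obtained from $s$ by imposing
$S(\sigma)\cap Z=\xi$ in source and target. We allow conditions on the indices
at $\xi$ to be imposed as well.

Source and target are increasing unions of the open subsets on which
$S(\sigma)\cap\nu=\xi$, where $\nu$ runs over shrinking closed regular
neighborhoods of $Z$. By (A) these subsets fiber over a common space of
homomorphisms on $\nu$. The maps of fibers are stabilization maps for the
connected manifold $\overline{X\setminus\nu}$, of size at least $m-|\xi|$. By
induction, \eqref{eq:num} and (C) we obtain:
\begin{itemize}
\item[(i)] if $|\xi|=l+1$ with $l\ge1$, then $H_q(s_{Z,\xi})=0$ for
$q\le i-l$;
\item[(ii)] if $|\xi|=1$, then $H_q(s_{Z,\xi})=0$ for $q<i$, and
$H_i(s_{Z,\xi})$ is generated by the images of the groups $H_i$ of these maps
of fibers.
\end{itemize}

\emph{Step 2: marking a point.} Let $s^{(p)}$ be the map induced by $s$ on the
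covering spaces in which an ordered $(p+1)$-tuple of distinct eligible points
is marked. These form a map $s^{(\bullet)}$ of semi-simplicial spaces. The
realizations are bundles over the source and the target of $s$, whose fibers
are the complexes of injective words on $m$ and $m+1$ letters. The complex on
$m$ letters is $(m-2)$-connected \cite{BW}. Since $i\le m$, the five lemma
shows that $H_i(|s^{(\bullet)}|)\to H_i(s)$ is onto.

Recording the marked points makes $s^{(p)}$ a map of bundles. It covers the
inclusion between the ordered configuration spaces of the interiors of $X$ and
$X\cup\Delta$, which is a homotopy equivalence. By (i) and (C) we get
$H_{i-p}(s^{(p)})=0$ for $p\ge1$. The spectral sequence
$E^1_{p,q}=H_q(s^{(p)})\Rightarrow H_{p+q}(|s^{(\bullet)}|)$ now shows that
$H_i(s^{(0)})\to H_i(s)$ is onto.

Choose an arc $a$, missing $\Delta$, from an interior point $x$ to the
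boundary component carrying $\Delta$. Let $\eps\in\cA_x$ be obtained from the
index of $y$ by transport through $\Delta$, along that boundary component, and
then along $a$. The marked point of $s^{(0)}$ with its index ranges over a
connected space, the interior of one component of $\widehat X$. So by (ii) and
(C) the map $H_i(s_{x,x})\to H_i(s)$ is onto, where from now on the index at
$x$ is required to be $\eps$.

\emph{Step 3: clearing the arc.} The source and target of $s_{x,x}$ are
bundles over the unordered configuration spaces of the remaining singular
points. Let $s_{\le l}$ and $s_{=l}$ be the restrictions of $s_{x,x}$ on which
at most, respectively exactly, $l$ of these points lie on $a$. In each
configuration space the first condition defines an open set. The second
defines a closed submanifold of this open set, of codimension $l(n-1)$. Its
normal bundle is trivialized by a normal framing of $a$ and the order of the
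points along $a$, compatibly with adding $y$. The Thom isomorphism gives exact
sequences
\[H_i(s_{\le l-1})\to H_i(s_{\le l})\to H_{i-l(n-1)}(s_{=l}).\]
Recording the positions on $a$ makes $s_{=l}$ a map of bundles whose maps of
fibers are $s_{a,\xi}$ with $|\xi|=l+1$. So the last group vanishes for
$l\ge1$ by (i) and (C). Hence $H_i(s_{a,x})\to H_i(s)$ is onto.

Now apply (ii). We conclude that $H_i(s)$ is generated by the images of groups
$H_i(s_1)$ coming from squares
\begin{equation}\label{eq:sq}
\begin{CD}
\cT_{k-1}(Y) @>s_1>> \cT_k(Y\cup\Delta)\\
@VuVV @VVu'V\\
\cT_k(Y\cup\nu) @>s>> \cT_{k+1}(Y\cup\nu\cup\Delta).
\end{CD}
\end{equation}
Here $X=Y\cup\nu$, the ball $\nu$ is a regular neighborhood of $a$, and $s_1$
has size $m-1$. The maps $u$ and $u'$ glue in a fixed homomorphism over $\nu$
whose only singular point is $x$, of index $\eps$.

\emph{Step 4: two properties of these squares.} We claim that in homology
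\begin{equation}\label{eq:ki}
\ker(s_1)_*=\ker u_*\qquad\text{and}\qquad\im u'_*=\im s_* .
\end{equation}

Attach to $Y$ an external collar $C$ containing $\Delta$ and $\nu$, along the
boundary component carrying them. Extend the homomorphism given on $\Delta$
and along $\partial Y$ over $C$ without new singular points. By the choice of
$\eps$, the points $x$ and $y$ with their indices represent the same class in
$H_0(C;\cA)$. So by Lemma \ref{lem:ex}, applied to
$\overline{C\setminus\nu}$, the homomorphism given on $\nu$ also extends over
$C$ without new singular points, and with the same boundary condition on
$\partial C$. The two extensions are joined by a path in $\cT_1(C)$, by
Proposition \ref{prop:conn}. Thus $e\circ s_1\simeq e'\circ u$, where $e$ and
$e'$ are weak equivalences as in (B). This proves the first equality.

For the second, let $C$ be an internal collar of that boundary component of
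$Y\cup\nu\cup\Delta$, containing $\Delta$ and $\nu$, and let $Y^-$ be the
closure of its complement. The same argument gives two elements of $\cT_1(C)$
joined by a path. Both have the given outer boundary condition; one extends
the homomorphism on $\nu$ and the other extends that on $\Delta$. Thus
$u'\circ e\simeq s\circ e'$ for weak equivalences $e,e'$ defined on
$\cT_k(Y^-)$. This proves \eqref{eq:ki}.

\emph{Step 5: conclusion.} Let $m\ge3i$. Then Steps 1--3 apply to $s$ and also
to each $s_1$. So $H_i(s)$ is generated by the images of composites
$H_i(s_2)\to H_i(s_1)\to H_i(s)$, each arrow coming from a square of the form
\eqref{eq:sq}. Let $w\in H_i(s_2)$ have image $w_1\in H_i(s_1)$. The boundary
of $w$ lies in $\ker(s_2)_*$, so the boundary of $w_1$ is zero by the first
equality in \eqref{eq:ki}. Hence $w_1$ comes from the homology of the target
of $s_1$. By the second equality its image in $H_i(s)$ is zero.
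\end{proof}

From now on $F$ is a pull-back of $TN$. Let $\cG(X,b)$ be the space of
continuous sections of the bundle of $1$-jets of nondegenerate homomorphisms
$TX\to F$ that equal $j^1b$ on $\partial X$. Let $\cG_k(X,b)$ be its part of
degree $k$.

\begin{prop}\label{prop:scan}
Suppose that $\partial X$ has at least two components and that $\cT_k(X,b)$ is
non-empty. In the signed case let $m$ be the smaller of the numbers of
positive and of negative singular points, and otherwise let $m=k$. Then
$j^1\colon\cT_k(X,b)\to\cG_k(X,b)$ has $H_i(j^1)=0$ for $3i\le m$.
\end{prop}

\begin{proof}
Stabilize infinitely often at one boundary component, with alternating signs
in the signed case. We indicate the resulting mapping telescopes by the
subscript $\infty$. The corresponding maps between the spaces $\cG$ are
homotopy equivalences raising the degree by one. By Proposition
\ref{prop:stab} it is therefore enough to show that
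$\cT_\infty(X,b)\to\cG_\infty(X,b)$ is a homology isomorphism.

Let $P$ be another boundary component. Gluing to $P$ a collar with any fixed
nondegenerate homomorphism, injective at both ends, induces a homology
isomorphism on $\cT_\infty$. Indeed, thicken disjoint arcs joining its
singular points to $P$. This writes the gluing as a composite of stabilization
maps and a map as in (B), and Proposition \ref{prop:stab} applies in the
limit.

Let $W$ be the space of all nondegenerate homomorphisms over $P\times I$. Let
$E$ be the space of those over $X\cup(P\times I)$, where $P=P\times\{0\}$,
that satisfy $b$ on $\partial X\setminus P$. In both spaces singular points
may lie on the free boundary. Let $r\colon E_\infty\to W$ be the restriction.

For $t\in[0,1)$ let $O_t\subset W$ consist of the homomorphisms that are
injective along $P\times\{t\}$. These open sets cover $W$. Let $J\subset[0,1)$
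be finite with least element $t$, put $O_J=\bigcap_{t'\in J}O_{t'}$, and let
$O'_J$ be the analogous space over $P\times[t,1]$. By (A) and (B), the
restriction $O_J\to O'_J$ is a weak equivalence. By (A), the map
$r^{-1}(O_J)\to O'_J$ is a telescope of fibrations. So the homotopy fibers of
$r^{-1}(O_J)\to O_J$ are the spaces $\cT_\infty(X\cup(P\times[0,t]))$. For
$J\subset J'$ the induced map of homotopy fibers glues on a collar, and hence
is a homology isomorphism.

We use the criterion of McDuff and Segal \cite{MS} in the form
\cite[Theorem 6.5]{ERW}. Given a map of semi-simplicial spaces for which all
face maps induce homology isomorphisms of the levelwise homotopy fibers, the
homotopy fibers in level $0$ map by homology isomorphisms to those of the
realization. Apply this to the \v Cech nerves of the covers $\{r^{-1}(O_t)\}$
and $\{O_t\}$, whose realizations are weakly equivalent to $E_\infty$ and $W$.
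It follows that the inclusion of $\cT_\infty(X,b)$ into the homotopy fiber of
$r$, over an element of $O_0$ extending $b|P$, is a homology isomorphism.

Let $E'$ and $W'$ be the spaces of sections of the jet bundle corresponding to
$E$ and $W$. The restriction $E'\to W'$ is a fibration with fiber $\cG(X,b)$.
By Gromov's theorem, an open diffeomorphism-invariant differential relation
satisfies the parametric h-principle relative to a closed subpolyhedron,
provided that every component of the complement reaches an open end or a free
boundary (see \cite{G} or \cite[\S7.2]{EM}). Hence $j^1\colon E\to E'$ and
$j^1\colon W\to W'$ are weak equivalences, at every stage of the telescope.
(To work with a natural bundle, apply the theorem to pairs consisting of a
mapping $\varphi$ into $N$ and a nondegenerate homomorphism into
$\varphi^*TN$, and pass to the fibers over $\varphi$.) So $j^1$ identifies the
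homotopy fiber of $r$ with $\cG_\infty(X,b)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Fix a smooth $f\in\alpha$ and let $F=f^*TN$. We first show that
$j^1\colon\cT_k(M)\to\cG_k(M)$ has $H_i=0$ for $3i\le m$.

For a finite set $Q\subset M$ with at least two points, let
$U_Q\subset\cT_k(M)$ and $U'_Q\subset\cG_k(M)$ be the open sets where the
homomorphism is injective at the points of $Q$. They are increasing unions of
the open sets where it is injective on a union $D$ of small closed discs about
$Q$. On these sets restriction to $D$ is a fibration. The two bases are weakly
equivalent under $j^1$, both being equivalent to $V^{|Q|}$. The maps of fibers
are those of Proposition \ref{prop:scan} for
$X=M\setminus\operatorname{int}D$. Since $o(M)=0$, Lemma \ref{lem:ex} shows
that their sources are non-empty and that $m$ has the same value there. By
(C), the map $U_Q\to U'_Q$ has $H_i=0$ for $3i\le m$.

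Choose disjoint two-point sets $Q_0,\dots,Q_k$. The sets $U_{Q_j}$ cover
$\cT_k(M)$, and their intersections are again of the form $U_Q$. By
Mayer--Vietoris, $\cT_k(M)\to\bigcup_jU'_{Q_j}$ has $H_i=0$ for $3i\le m$. A
section outside $\bigcup_jU'_{Q_j}$ is singular at a point of every $Q_j$.
Evaluation at $\bigcup_j Q_j$ is a fibration, and in its base this condition
defines a finite union of closed submanifolds of codimension $n(k+1)$. So the
inclusion $\bigcup_jU'_{Q_j}\to\cG_k(M)$ is $(n(k+1)-1)$-connected. The
assertion about $j^1$ follows.

Now let $f$ vary in $\alpha$. Let $\Form_k^\alpha$ be the corresponding part
of $\Form_k(M,N)$, and define $\widehat\Gamma_k^\alpha$ like
$\Gamma_k^\alpha$, using $\widehat\Omega$. We have a commutative square
\[
\begin{CD}
\Lgen_k^\alpha @>j^2>> \Gamma_k^\alpha\\
@VVV @VVV\\
\Form_k^\alpha @>j^1>> \widehat\Gamma_k^\alpha .
\end{CD}
\]
The lower arrow is a map of fibrations over the inclusion of the smooth
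mappings in $\alpha$ into the continuous ones. Its maps of fibers have just
been treated, so by (C) it has $H_i=0$ for $3i\le m$. The left arrow is a weak
equivalence by Lemma \ref{lem:h}.

Finally, the right arrow is a homotopy equivalence. The linear maps $A$ of
corank one form a closed subset of those of corank at most one. So the
orthogonal projection onto $\ker A$ extends to an endomorphism $p_A$ of $T_xM$
depending continuously on $(x,y,A)$. Define $B'$ by \eqref{eq:sym} with
$p=p_A$. The linear homotopy from $B$ to $B'$ does not change labels. It
therefore deforms $\widehat\Omega$ fiberwise into $\Omega$, and it keeps
$\Omega$ inside itself.
\end{proof}

\begin{rem}
Homology cannot be replaced by homotopy in Theorem \ref{thm:hom}. Let
$N=\R^{2n-1}$ and $m\ge5$. By Theorem \ref{thm:main} the fundamental group of
$\Lgen_k(M,N)$ maps onto the symmetric group on $m$ letters, so it is not
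solvable. The fiber of $\Omega$ is the complement of a closed semialgebraic
set of codimension $n+1\ge3$ in a vector space, so it is simply connected.
Induction over the skeleta of $M$ then shows that $\pi_1(\Gamma_k^\alpha)$ is
solvable. We do not claim that the range $3i\le m$ is the best possible.
\end{rem}

\end{document}
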